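\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Injectivity and Growth Theorems]{The Injectivity and Growth Theorems for Slice Regular and Slice Monogenic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slice regular or slice monogenic extension of a univalent function on the unit disc need not be injective, but it is always injective on the spindle $|1-q^2|<e^{\pi/2}(1-|q|^2)$. No larger axially symmetric open set has this property, and the exact radius of injectivity is $\sqrt{\tanh(\pi/4)}$. This settles a problem of Ren and Wang. We then prove the sharp growth and covering theorems for injective slice regular functions that map the balls centred at the origin onto starlike, or onto convex, domains of $\HH$. No slice is assumed to be preserved: the proof encloses the modulus of the function between two values of a single starlike function of one complex variable. Finally, we show that the area theorem fails for injective slice regular functions.
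\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be the class of univalent functions $F(z)=z+\sum_{m\ge2}z^ma_m$ on the unit disc $\D\subset\C$. The growth and distortion theorems for $S$ are the foundation of geometric function theory \cite{Duren}. In several complex variables they fail for general biholomorphic mappings, as H. Cartan observed. The growth theorem was recovered for starlike mappings by Barnard, FitzGerald and Gong \cite{BFG}, and it has a counterpart for convex mappings; see \cite{GK}.

Another way to higher dimensions is to replace $z$ in the series of $F$ by a quaternion, or by a paravector of the Clifford algebra $\R_n$, $n\ge2$. This gives the slice regular \cite{GSS} or slice monogenic \cite{CSS} extension $f$ of $F$ to the unit ball $\B$ of $\HH$ or of $\R^{n+1}$. For these extensions Ren and Wang proved the following.

\begin{theorem}[\cite{RW}]\label{th:RW}
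If $f$ is the extension of a function $F\in S$, then for $q\in\B$ and $r=|q|$,
\begin{gather}
\frac{r}{(1+r)^2}\le |f(q)|\le\frac{r}{(1-r)^2};\label{eq:growth}\\
\frac{1-r}{(1+r)^3}\le |f'(q)|\le\frac{1+r}{(1-r)^3};\\
\frac{1-r}{1+r}\le \big|qf'(q)*f^{-*}(q)\big|\le\frac{1+r}{1-r}.\label{eq:third}
\end{gather}
In the quaternionic case $f(\B)$ contains the ball $B(0,1/4)$.
\end{theorem}

The hypothesis here concerns one complex plane, and two problems arise when $f$ is viewed as a mapping of the whole ball. The first, posed at the ends of Sections 3 and 4 of \cite{RW}, is whether $f$ is injective; Ren and Wang showed that it is injective on each slice. The second is to obtain sharp estimates from the geometry of the mapping, without assuming that a slice is preserved.

Our first main result solves the first problem in both settings. Let
\[
\Sigma:=\Big\{q\in\B:\ |1-q^2|<e^{\pi/2}\big(1-|q|^2\big)\Big\}.
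\]
This is the spindle obtained by rotating about the real axis a circular lens with vertices $\pm1$.

\begin{theorem}[Injectivity Theorem]\label{th:inj}
In $\HH$, and in $\R_n$ for every $n\ge2$, the following statements hold.
\begin{enumerate}
\item[(i)] The extension of every $F\in S$ is injective on $\Sigma$.
\item[(ii)] If an axially symmetric open set $U\subseteq\B$ is not contained in $\Sigma$, then the extension of some $F\in S$ is not injective on $U$.
\item[(iii)] The extension of some $F\in S$ takes one value infinitely often in $\B$.
\end{enumerate}
In particular, the largest ball centred at $0$ on which all extensions are injective has radius
\[
\sqrt{\tanh(\pi/4)}=0.8098\ldots
\]
\end{theorem}

The same method shows that $\re f'>0$ does not imply injectivity on $\B\subset\HH$ (Corollary \ref{cor:NW}). This answers a question of Gal, Gonz\'alez-Cervantes and Sabadini \cite[Section 3]{GGS}.

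We turn to the second problem, in the quaternionic setting. Sharp growth estimates beyond Theorem \ref{th:RW} were obtained by Xu and Ren \cite{XR} for \emph{slice starlike} functions, which are defined by the inequality $\re(f(q)^{-1}qf'(q))>0$. This is the algebraic starlikeness of Gori and Vlacci \cite{GV1}; see \cite{XR,GV2} for coefficient estimates. The inequality says that $|f|$ increases along every radius. In four dimensions it does not follow from starlikeness of the images of balls (Example \ref{ex:ellipsoid}). For functions with convex image, Xu and Ren proved the covering theorem with radius $1/2$, and pointed out that the usual proof of the growth theorem for convex functions does not carry over.

We call a slice regular function $f$ on $\B\subset\HH$ \emph{starlike} (respectively \emph{convex}) if it is injective and $f(r\B)$ is starlike with respect to $0$ (respectively convex) for $0<r<1$; compare \cite{GV1}. Our second main result is the quaternionic counterpart of the growth theorems for starlike and convex mappings in $\C^n$.

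\begin{theorem}[Growth and Covering Theorems]\label{th:growth}
Let $f(q)=q+\sum_{m\ge2}q^ma_m$, $a_m\in\HH$, be slice regular on $\B$, and let $|q|=r<1$.
\begin{enumerate}
\item[(i)] If $f$ is starlike, then $B(0,1/4)\subseteq f(\B)$, $|a_2|\le2$, and
\[
\frac{r}{(1+r)^2}\le |f(q)|\le\frac{r}{(1-r)^2},\qquad \sum_{m\ge2}|a_m|^2r^{2m}\le\sum_{m\ge2}m^2r^{2m}.
\]
\item[(ii)] If $f$ is convex, then $B(0,1/2)\subseteq f(\B)$, $|a_2|\le1$, and
\[
\frac{r}{1+r}\le |f(q)|\le\frac{r}{1-r},\qquad \sum_{m\ge2}|a_m|^2r^{2m}\le\sum_{m\ge2}r^{2m}.
\]
\end{enumerate}
One of the bounds for $|f(q)|$ is attained at some $q\ne0$ exactly when $f(q)=q(1-qu)^{-*2}$ in case {\rm(i)}, and $f(q)=q(1-qu)^{-*}$ in case {\rm(ii)}, with $|u|=1$.
\end{theorem}

If $f$ is regular and injective near $\overline\B$, it is enough that $f(\B)$ itself be starlike or convex (Remark \ref{rem:hyp}).

The proof of Theorem \ref{th:RW} rests on an identity which places $|f(x+yJ)|$ between $|F(z)|$ and $|F(\bar z)|$, where $z=x+iy$. When no slice is preserved there is no function $F$ to start from. We construct a substitute, namely a starlike function $\Phi\in S$ with
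\[
|\Phi(\bar z)|\le|f(x+yJ)|\le|\Phi(z)|,\qquad y\ge0,
\]
by solving a boundary value problem in the half-disc (Theorem \ref{th:major}).

We do not know whether \eqref{eq:growth} holds for \emph{every} normalized injective slice regular function. Our last result shows that the classical route to it, through Gronwall's area theorem, is closed. For functions that preserve a slice the area theorem is true \cite{GGS}.

\begin{theorem}\label{th:area}
There is a bounded injective slice regular function $f(q)=q+\sum_{m\ge2}q^ma_m$ on $\B\subset\HH$, with reciprocal $f^{-*}(q)=q^{-1}+\sum_{m\ge0}q^mc_m$, such that
\[
\sum m|a_m|^2=\sum m|c_m|^2=\infty .
\]
\end{theorem}

Section \ref{sec:pre} fixes the notation and lists the known results that we use. Theorems \ref{th:inj}, \ref{th:growth} and \ref{th:area} are proved in Sections \ref{sec:inj}, \ref{sec:growth} and \ref{sec:area}, respectively. Section \ref{sec:end} states what remains open.

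\section{Preliminaries}\label{sec:pre}

General references are \cite{GSS,CSS}. We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product of $\HH$ or $\R_n$. The symbol $\Sp$ denotes the unit sphere of purely imaginary quaternions, or of $1$-vectors of $\R_n$. For $I\in\Sp$ let $\C_I=\R+I\R$. We identify $\C$ with $\C_i$, where $i=e_1$ in the Clifford case, and put $\D^+=\{z\in\D:\im z>0\}$. The \emph{sphere of} $q=x+yJ$, or of $z=x+iy$, is $x+y\Sp$. A set is \emph{axially symmetric} if it is a union of such spheres.

The slice regular (slice monogenic) functions on $\B$ are the convergent series $f(q)=\sum q^ma_m$, and $f'(q)=\sum mq^{m-1}a_m$. We call $f$ \emph{normalized} if $a_0=0$ and $a_1=1$. For $z=x+iy$ and $J\in\Sp$ we have
\begin{equation}\label{eq:rep}
f(x+yJ)=A+JB,\qquad A=\sum\re(z^m)a_m,\quad B=\sum\im(z^m)a_m .
\end{equation}

In the quaternionic case we need two more facts. First, by \eqref{eq:rep} the real differential of $f$ at $q=x+yI$ is
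\begin{equation}\label{eq:df}
df_q(v)=vf'(q)\quad(v\in\C_I),\qquad df_q(v)=v\beta\quad(v\in\C_I^\perp),
\end{equation}
where $\beta=B/y$ if $y\ne0$, and $\beta=f'(q)$, with $I$ arbitrary, if $y=0$; see \cite[Section 3]{GP}. Second, let $*$ be the Cauchy product of series, and set $f^c=\sum q^m\bar a_m$, $f^s=f*f^c$ and $f^{-*}=(f^s)^{-1}f^c$. If $f$ has no zeros in $\B$, then
\begin{equation}\label{eq:quot}
f^{-*}*g(q)=f(T(q))^{-1}g(T(q)),\qquad T(q)=f^c(q)^{-1}qf^c(q),
\end{equation}
and $T$ is a diffeomorphism of $\B$ that preserves every sphere $x+y\Sp$; see \cite{GSS} or \cite[Section 2]{XR}.

From the classical theory we use the next two theorems; see \cite[Chapter 4]{Duren} and \cite[Chapter 2]{GK}.

\begin{theorem}[Grunsky]\label{th:grunsky}
Let $F$ be univalent on $\D$ and write
\[
G(z,w):=\log\frac{F(z)-F(w)}{z-w}=\sum_{l,m\ge0}\gamma_{lm}z^lw^m,\qquad z,w\in\D.
\]
Then for all finite complex sequences $(x_l)$ and $(y_m)$,
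\[
\Big|\sum_{l,m\ge1}\gamma_{lm}x_ly_m\Big|^2\le\sum_{l\ge1}\frac{|x_l|^2}{l}\ \sum_{m\ge1}\frac{|y_m|^2}{m}.
\]
\end{theorem}

For $0\le\alpha<1$ let $S^*(\alpha)\subset S$ be the compact class of functions $\Phi(z)=z+\sum_{m\ge2}b_mz^m$ with $\re(z\Phi'/\Phi)\ge\alpha$ on $\D$.

\begin{theorem}\label{th:classical}
If $\Phi\in S^*(\alpha)$ and $0<|z|=r<1$, then
\[
r(1+r)^{-2(1-\alpha)}\le|\Phi(z)|\le r(1-r)^{-2(1-\alpha)},
\]
with equality only for the functions $z(1-e^{i\theta}z)^{-2(1-\alpha)}$, at points where $e^{i\theta}z$ is real. Moreover, $|b_m|\le m$ if $\alpha=0$, and $|b_m|\le1$ if $\alpha=1/2$.
\end{theorem}

\section{Injectivity of Slice Regular and Slice Monogenic Extensions}\label{sec:inj}

In this section $F$ is univalent on $\D$ and $f$ is its extension. Normalizing $F$ replaces $f$ by $(f-F(0))F'(0)^{-1}$, which does not affect injectivity.

Every $J\in\Sp$ can be written as $J=(2t-1)i+K$, where $0\le t\le1$ and $K$ is a vector in the span of $\Sp$ with $K\perp i$ and $|K|^2=4t(1-t)$. Then \eqref{eq:rep} becomes
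\begin{equation}\label{eq:split}
f(x+yJ)=tF(z)+(1-t)F(\bar z)+KB,\qquad B=\frac{F(z)-F(\bar z)}{2i}.
\end{equation}
The term $KB$ is orthogonal to $\C$, and
\begin{equation}\label{eq:height}
|KB|^2=t(1-t)\,|F(z)-F(\bar z)|^2 .
\end{equation}
For distinct $z,w\in\D^+$ consider the cross ratio
\[
X(z,w):=\frac{(F(z)-F(w))(F(\bar z)-F(\bar w))}{(F(z)-F(\bar w))(F(\bar z)-F(w))}.
\]
It is a negative real number if and only if the four values lie on a circle or line on which $F(z),F(\bar z)$ separate $F(w),F(\bar w)$.

\begin{proposition}\label{prop:criterion}
{\rm(i)} If $f$ takes the same value at two distinct points, then they lie on the spheres of two distinct points $z,w\in\D^+$ with $X(z,w)<0$.

{\rm(ii)} Conversely, let $X(z,w)<0$. In the Clifford case assume also that $F(z),F(\bar z),F(w),F(\bar w)$ are collinear. Then $f$ takes a common value on the spheres of $z$ and $w$.
\end{proposition}

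\begin{proof}
(i) Write the common value as $p+p'$, with $p\in\C$ and $p'\perp\C$, and let $h=|p'|$. If $h=0$, then \eqref{eq:height} forces both points to lie in $\D$, where $f=F$ is injective. So $h>0$, and the points lie on the spheres of some $z,w\in\D^+$. Since $B$ is invertible, $f$ is injective on each sphere, and hence $z\ne w$.

Put $\xi=F(z)-p$ and $\eta=F(w)-p$. By \eqref{eq:split} and \eqref{eq:height},
\[
F(\bar z)-p=-h^2/\bar\xi,\qquad F(\bar w)-p=-h^2/\bar\eta .
\]
Substitution gives
\[
X(z,w)=-\frac{h^2|\xi-\eta|^2}{|\xi\bar\eta+h^2|^2}<0 .
\]

(ii) The open segments $(F(z),F(\bar z))$ and $(F(w),F(\bar w))$ have a common point $p$ with
\[
|F(z)-p|\,|F(\bar z)-p|=|F(w)-p|\,|F(\bar w)-p| .
\]
For a circle this is the theorem on intersecting chords. For a line it follows from the intermediate value theorem on the overlap of the segments. Write
\[
p=tF(z)+(1-t)F(\bar z)=t'F(w)+(1-t')F(\bar w),
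\]
and let $B,B'$ be the numbers attached to $z,w$ in \eqref{eq:split}. Then $t(1-t)|B|^2=t'(1-t')|B'|^2$. Choose any $K$ as above for the parameter $t$, and set $K'=KB(B')^{-1}$. We have $|K'|^2=4t'(1-t')$. Also $K'$ is orthogonal to $i$ and lies in the span of $\Sp$: in $\HH$ because $\C^\perp\C=\C^\perp$, and in $\R_n$ because $B/B'$ is real. By \eqref{eq:split}, $f$ takes the value $p+KB$ on both spheres.
\end{proof}

With $G$ as in Theorem \ref{th:grunsky}, define for $z,w\in\D$
\[
\Lambda(z,w):=G(z,w)+G(\bar z,\bar w)-G(z,\bar w)-G(\bar z,w),\qquad\Theta:=\im\Lambda .
\]
These functions are smooth and symmetric, and they vanish when $z$ or $w$ is real. Moreover,
\begin{equation}\label{eq:X}
X(z,w)=\Big|\frac{z-w}{z-\bar w}\Big|^2e^{\Lambda(z,w)} .
\end{equation}
The next lemma is an inequality of Goluzin type. Let
\[
\ell(z):=\log\frac{|1-z^2|}{1-|z|^2},
\]
so that $\Sigma$ is the union of the spheres of those $z$ with $\ell(z)<\pi/2$.

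\begin{lemma}\label{lem:goluzin}
We have $|\Lambda(z,w)|\le2\sqrt{\ell(z)\ell(w)}$ for all $z,w\in\D$.
\end{lemma}

\begin{proof}
We have $\Lambda(z,w)=\sum_{l,m\ge1}\gamma_{lm}(z^l-\bar z^l)(w^m-\bar w^m)$ and
\[
\sum_{l\ge1}\frac{|z^l-\bar z^l|^2}{l}=\sum_{l\ge1}\frac{2|z|^{2l}-z^{2l}-\bar z^{2l}}{l}=2\ell(z).
\]
Apply Theorem \ref{th:grunsky} to the partial sums.
\end{proof}

For sharpness we use the following functions. When $|\lambda|=1$ they are the classical spiral slit mappings.

\begin{lemma}\label{lem:spiral}
Let $a\in\D^+$ and $L(z)=\log\frac{1-\bar az}{1-az}$, with $L(0)=0$. For $|\lambda|\le1$ the meromorphic function
\[
\Psi(z)=\frac{z-a}{z-\bar a}\,e^{\lambda L(z)}
\]
is injective on $\D$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem we may assume $|\lambda|<1$. For $1\le|z|\le\infty$ let $\omega(z)=\log\frac{z-a}{z-\bar a}$, with $\omega(\infty)=0$. On the unit circle $L=\bar\omega$. Hence the formula $\Psi=\exp(\omega+\lambda\bar\omega)$ extends $\Psi$ to a continuous self-map of the Riemann sphere, which is an orientation-preserving local diffeomorphism outside $\overline\D$. The value $\infty$ is taken only at the simple pole $\bar a$, so the map has degree one. All local degrees off $\partial\D$ are positive, so each value outside the curve $\Psi(\partial\D)$ is taken exactly once. That curve is nowhere dense and $\Psi$ is open on $\D$. Therefore $\Psi$ is injective on $\D$.
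\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inj}]
(i) If $\ell(z),\ell(w)<\pi/2$, then $|\Theta(z,w)|<\pi$ by Lemma \ref{lem:goluzin}. So $X(z,w)$ is not negative, by \eqref{eq:X}, and Proposition \ref{prop:criterion}(i) applies.

(ii) The set $U$ contains the sphere of a point $a\in\D^+$ with $\ell(a)\ge\pi/2$. Let $\kappa=\pi/(2\ell(a))\le1$, and take $\lambda=i\kappa$ in Lemma \ref{lem:spiral}. Being injective, $\Psi$ omits a value. So a suitable M\"obius transformation of $\Psi$ is a function $F\in S$, and it has the same cross ratios as $\Psi$. Since $\Psi(a)=0$, $\Psi(\bar a)=\infty$ and $L(\bar w)=-\overline{L(w)}$,
\[
X(a,w)=\frac{\Psi(w)}{\Psi(\bar w)}=\Big|\frac{a-w}{a-\bar w}\Big|^2e^{2i\kappa\re L(w)} .
\]
Both $\Theta(a,w)$ and $\re L(w)$ vanish for real $w$. By \eqref{eq:X} and continuity, $\Theta(a,w)=2\kappa\re L(w)$ on $\D^+$. In particular,
\[
\Theta(a,a)=-2\kappa\ell(a)=-\pi .
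\]
As $L'(a)\ne0$ and $\Theta$ is symmetric, the gradient of $w\mapsto\Theta(w,w)$ at $a$ is not zero.

Now put $z=w+\varepsilon e^{i\psi}$, with $\varepsilon$ and $\psi$ real, and consider the two equations
\begin{equation}\label{eq:system}
\Theta(z,w)=-\pi,\qquad \im\frac{e^{i\psi}e^{G(z,w)}}{F(w)-F(\bar w)}=0 .
\end{equation}
For $\varepsilon=0$ they have a solution $(w,\psi)=(a,\psi_0)$. At this solution the first left-hand side has nonzero gradient in $w$ and does not depend on $\psi$, while the second has nonzero derivative in $\psi$. By the implicit function theorem, \eqref{eq:system} has solutions for all small $\varepsilon>0$, with $w\to a$ as $\varepsilon\to0$.

For such a solution the first equation gives $X(z,w)<0$. The second says that the three distinct points $F(z),F(w),F(\bar w)$ are collinear, so the circle through all four values is a line. By Proposition \ref{prop:criterion}(ii), $f$ takes a common value on the spheres of $z$ and $w$. Both spheres lie in $U$ when $\varepsilon$ is small.

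(iii) Let $s=(1+iz)/(1-iz)$ and $F=s^{1+i}$. This function is univalent, because $\log s$ ranges over a horizontal strip of width $\pi$ and $2\pi i/(1+i)=\pi+\pi i$. For $m\ge0$ let $z_m\in\D^+$ be the point of the imaginary axis at which $s$ equals $s_m=e^{-(4m+1)\pi/2}$. Then $F(z_m)=-is_m$ and $F(\bar z_m)=i/s_m$, so that $B=-(s_m+s_m^{-1})/2$. Fix $j\in\Sp$ orthogonal to $i$, and take
\[
t=\frac1{1+s_m^2},\qquad K=-\frac{2s_m}{1+s_m^2}\,j
\]
in \eqref{eq:split}. We find that $f$ takes the value $j$ on the sphere of every $z_m$.

Finally, the maximum of $\ell$ on $|z|=r$ is $\log\frac{1+r^2}{1-r^2}$. It equals $\pi/2$ when $r^2=\tanh(\pi/4)$.
\end{proof}

\begin{corollary}\label{cor:NW}
There is a slice regular function $f$ on $\B\subset\HH$ with $\re f'>0$ which is not injective.
\end{corollary}

\begin{proof}
Let $F'(z)=\frac{1+iz^2}{1-iz^2}+\frac{2i}3$. Then $\re F'>0$, so all difference quotients of $F$ have positive real part and $F$ is univalent. By \eqref{eq:split} applied to $F'$, also $\re f'>0$. With principal arguments,
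\[
\Theta(iy,iy)=2\arg F'(iy)-2\arg\int_0^yF'(it)\,dt .
\]
Now $F'(i)=-i/3$, while $\im\int_0^1F'(it)\,dt=\frac23-\int_0^1\frac{2t^2}{1+t^4}\,dt>0$. Hence $\Theta(iy,iy)<-\pi$ for $y$ near $1$. On the connected set $\{(z,w)\in\D^+\times\D^+:z\ne w\}$, the function $\Theta$ thus takes values below $-\pi$ and values near $0$. So it takes the value $-\pi$ there, and Proposition \ref{prop:criterion}(ii) applies.
\end{proof}

\section{Growth and Covering Theorems for Starlike and Convex Slice Regular Functions}\label{sec:growth}

From now on $\B\subset\HH$, and the coefficients $a_m$ are arbitrary quaternions. Let $M_+(z)$ and $M_-(z)$ be the maximum and the minimum of $|f|$ on the sphere of $z$. We regard the $a_m$ as vectors of $\R^4\subset\C^4$ and form the stem function
\[
\cF(z)=\sum z^ma_m=A+\iota B\in\C^4 .
\]
Here $\iota$ is the imaginary unit of the scalars of $\C^4$, and $A,B$ are as in \eqref{eq:rep}. A dot will denote the complex bilinear extension of the inner product. The next lemma identifies $M_+$ with the Lie norm of $\cF$.

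\begin{lemma}\label{lem:lie}
We have $M_+M_-=|\cF\cdot\cF|$, $M_+^2+M_-^2=2|\cF|^2$, and
\begin{equation}\label{eq:lie}
M_+(z)=\max\big\{|(e+\iota e')\cdot\cF(z)|:\ e,e'\in\R^4\text{ orthonormal}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
As $J$ runs over $\Sp$, the product $JB$ runs over all vectors of length $|B|$ orthogonal to $B$. Hence
\[
M_\pm^2=|A|^2+|B|^2\pm2\sqrt{|A|^2|B|^2-\langle A,B\rangle^2}.
\]
Since $\cF\cdot\cF=|A|^2-|B|^2+2\iota\langle A,B\rangle$, the first two identities follow. The orthonormal pairs are the pairs $(e,Je)$ with $|e|=1$ and $J\in\Sp$, and
\[
\re\big((e+\iota Je)\cdot\cF\big)=\langle e,A\rangle-\langle Je,B\rangle=\langle e,A+JB\rangle .
\]
The set of vectors $e+\iota e'$ is invariant under unimodular scalars, so \eqref{eq:lie} follows.
\end{proof}

Call a point $q$ \emph{extremal} if $|f(q)|$ is the maximum or the minimum of $|f|$ on the sphere of $q$. Real points are extremal. The following theorem is the main step. Its hypothesis is imposed at extremal points only.

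\begin{theorem}[Majorization Theorem]\label{th:major}
Let $0\le\alpha<1$. Let $f$ be normalized and slice regular near $\overline\B$, with no zeros in $\overline\B\setminus\{0\}$. Suppose that
\begin{equation}\label{eq:cond}
\re\big(f(q)^{-1}qf'(q)\big)\ge\alpha\qquad\text{at every extremal point }q\in\partial\B .
\end{equation}
Then there is $\Phi\in S^*(\alpha)$ such that, for all $z\in\D$ with $\im z\ge0$,
\begin{equation}\label{eq:major}
|\Phi(\bar z)|\le M_-(z)\le M_+(z)\le|\Phi(z)|,\qquad M_+(z)M_-(z)=|\Phi(z)\Phi(\bar z)| .
\end{equation}
\end{theorem}

\begin{proof}
The holomorphic function $z^{-2}\cF\cdot\cF$ has no zeros in $\overline\D$ and equals $1$ at $0$. Put
\[
\rho=\tfrac12\log\big|z^{-2}\cF\cdot\cF\big|,\qquad \tau=\log\frac{M_+}{|z|}-\rho .
\]
By Lemma \ref{lem:lie},
\begin{equation}\label{eq:logM}
\log M_\pm=\log|z|+\rho\pm\tau .
\end{equation}
Both $\rho$ and $\tau$ are continuous on $\overline\D$ and invariant under $z\mapsto\bar z$. The function $\rho$ is harmonic and $\rho(0)=0$. The function $\tau$ vanishes on $[-1,1]$, and it is subharmonic by \eqref{eq:lie}. Since $\tau$ need not be differentiable, we work with finite differences. Let $0<\delta<1$ and $\lambda=e^{-\delta}$.

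\emph{Step 1.} We claim that there are numbers $\varepsilon_\delta\ge0$, tending to $0$ with $\delta$, such that
\begin{equation}\label{eq:diff}
\log M_\pm(z)-\log M_\pm(\lambda z)\ge(\alpha-\varepsilon_\delta)\,\delta,\qquad |z|=1 .
\end{equation}
For $M_-$, choose $q$ on the sphere of $z$ with $|f(q)|=M_-(z)$. For $M_+$, choose it with $|f(\lambda q)|=M_+(\lambda z)$. In both cases the left-hand side of \eqref{eq:diff} is at least
\[
\log|f(q)|-\log|f(\lambda q)|=\delta\re\big(f(q)^{-1}qf'(q)\big)+O(\delta^2),
\]
with a uniform error term. In the first case $q$ is extremal. In the second, every limit of such points as $\delta\to0$, with $z$ allowed to vary, is extremal. So \eqref{eq:diff} follows from \eqref{eq:cond} and compactness.

\emph{Step 2.} Let $p$ be the harmonic function on $\D$ with the continuous boundary values
\[
p(z)=\operatorname{sgn}(\im z)\,\big(\tau(z)-\tau(\lambda z)\big),\qquad|z|=1 .
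\]
Then $p(\bar z)=-p(z)$. In particular $|p(z)|\le C|z|$, and the series
\[
h(z)=\sum_{m\ge0}p(\lambda^mz)
\]
converges uniformly on $\overline\D$. Its sum is harmonic, and it satisfies $h(\bar z)=-h(z)$ and $h(z)-h(\lambda z)=p(z)$.

The function $\tau-h$ is subharmonic on $\D^+$, continuous on the closure, and zero on $[-1,1]$. At a point $z$ of the open upper semicircle it has the same value as at the interior point $\lambda z$. A positive maximum would therefore be attained in $\D^+$, and $\tau-h$ would be a positive constant, which is impossible. Hence
\begin{equation}\label{eq:tauh}
\tau\le h\qquad\text{on }\D^+ .
\end{equation}

\emph{Step 3.} Let $g_\delta(z)=\sum_{m\ge1}g_{\delta,m}z^m$ be the holomorphic function with real part $\rho+h$, and set
\[
P_\delta(z)=1+\frac{g_\delta(z)-g_\delta(\lambda z)}{\delta}=1+\sum_{m\ge1}\frac{1-\lambda^m}{\delta}\,g_{\delta,m}z^m .
\]
By \eqref{eq:logM}, the boundary values of $\delta\re P_\delta$ are the left-hand sides of \eqref{eq:diff}, with $M_+$ on the upper semicircle and $M_-$ on the lower one. Hence $\re P_\delta\ge\alpha-\varepsilon_\delta$ on $\D$. Since $(1-\lambda^m)/\delta\ge1/2$, Carath\'eodory's inequality gives $|g_{\delta,m}|\le4(1+\varepsilon_\delta)$.

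So along some sequence $\delta\to0$ we have $g_\delta\to g$ and $P_\delta\to1+zg'$ locally uniformly. Then $\Phi=ze^{g}$ belongs to $S^*(\alpha)$. By \eqref{eq:tauh} and the symmetries of $\rho$ and $h$,
\[
\re g(z)\ge\rho(z)+\tau(z),\qquad \re g(z)+\re g(\bar z)=2\rho(z)\qquad(\im z\ge0).
\]
In view of \eqref{eq:logM}, this proves \eqref{eq:major}.
\end{proof}

We next show that at extremal points the geometric hypotheses give the same inequalities as in one complex variable. In the convex case this is the analogue of the Marx--Strohh\"acker theorem.

\begin{lemma}\label{lem:geom}
Let $f$ be normalized, and slice regular and injective near $\overline\B$. If $f(\B)$ is starlike with respect to $0$, then \eqref{eq:cond} holds with $\alpha=0$. If $f(\B)$ is convex, then it holds with $\alpha=1/2$.
\end{lemma}

\begin{proof}
By invariance of domain, $\Omega=f(\B)$ is open and $f(\partial\B)=\partial\Omega$. Let $q=x+yI\in\partial\B$ be extremal, and let $\beta$ be as in \eqref{eq:df}. If $q$ is not real, then $\beta\neq0$ by injectivity, and the image of the sphere of $q$ has tangent plane $\C_I^\perp\beta$ at $f(q)$. By extremality $f(q)$ is orthogonal to this plane, that is,
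\begin{equation}\label{eq:horizontal}
f(q)\in\C_I\beta .
\end{equation}

\emph{The starlike case.} If $q$ is real and $f'(q)=0$, there is nothing to prove. If $q$ is real and $\beta=f'(q)\ne0$, we choose $I$ so that \eqref{eq:horizontal} holds. In all cases we may now write
\[
f(q)=d\beta,\qquad qf'(q)=(c+v)\beta,\qquad c,d\in\C_I,\quad v\in\C_I^\perp .
\]
Then
\[
\re\big(f(q)^{-1}qf'(q)\big)=\frac{\langle qf'(q),f(q)\rangle}{|f(q)|^2}=\re\frac cd ,
\]
so we may assume $c\ne0$. By \eqref{eq:df}, $df_q$ is then invertible, and
\[
(df_q)^{-1}f(q)\in (d/c)\,q+\C_I^\perp .
\]
Since $\overline\Omega$ is starlike, $|f^{-1}(tf(q))|\le1$ for $0\le t\le1$, where $f^{-1}$ is the inverse mapping. Differentiating at $t=1$ gives $\re(d/c)\ge0$. Hence $\re(c/d)\ge0$.

\emph{The convex case.} Let $\nu$ be the outer unit normal of a supporting hyperplane of $\Omega$ at $f(q)$. If $q$ is not real, then $\langle f,\nu\rangle$ attains its maximum over the sphere of $q$ at $q$. Thus $\nu\in\C_I\beta$, and \eqref{eq:horizontal} shows that $d:=f(q)\bar\nu$ lies in $\C_I$. If $q$ is real, we choose $I$ so that $d\in\C_I$.

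Let $\pi_I$ be the orthogonal projection onto $\C_I$. The function
\[
\varphi(w)=\pi_I\big(f(w)\bar\nu\big)=\sum w^m\pi_I(a_m\bar\nu)
\]
is holomorphic near the closed unit disc of $\C_I$. It satisfies $\varphi(0)=0$, $\varphi(q)=d$ and $\re\varphi=\langle f,\nu\rangle\le\re d$. Also $\re d>0$, because $0\in\Omega$. Hence $\omega=\varphi/(2\re d-\varphi)$ satisfies $|\omega|\le1$, $\omega(0)=0$ and $|\omega(q)|=1$. By the Schwarz lemma, $q\omega'(q)/\omega(q)$ is real and at least $1$. With $c=q\varphi'(q)$, this number equals $2c\re(1/d)$. So $c$ is real, and
\[
\re\big(f(q)^{-1}qf'(q)\big)=\frac{\langle qf'(q)\bar\nu,d\rangle}{|d|^2}=\re\frac cd\ge\frac12 .\qedhere
\]
\end{proof}

The following family contains the extremal functions.

\begin{example}\label{ex:ellipsoid}
Let $b=e^{2I\theta}$ and $g(q)=q^{-1}+qb$. On $|q|=r$ we have $g(q)=\bar q/r^2+qb$, which is real linear. The image of this $3$-sphere is an ellipsoid centred at $0$. Its semi-axes are $r^{-1}+r$ along $e^{I\theta}$, $r^{-1}-r$ along $Ie^{I\theta}$, and $(r^2+r^{-2}-2\cos2\theta)^{1/2}$ in $\C_I^\perp$. All of them decrease strictly for $0<r<1$. Hence $g$ maps $r\B\setminus\{0\}$ bijectively onto the complement of a closed solid ellipsoid $E_r$.

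Let $w\in\bigcap_{r<1}E_r$. Then $P(q)=1-qw+q^2b=q(g(q)-w)$ has no zeros in $\B$, and by \eqref{eq:quot},
\[
f(q):=qP^{-*}(q)=\big(g(T(q))-w\big)^{-1},\qquad q\ne0 .
\]
So $f$ is injective. Since $E_r$ is convex and contains $w$, each $f(r\B)$ is starlike. For $u=e^{I\theta}$ and $w=2u$ we obtain $f=q(1-qu)^{-*2}$. The same argument with $g(q)=q^{-1}$ and $w=u$ shows that $q(1-qu)^{-*}$ maps each $r\B$ injectively onto a ball, and so is convex.

Now take $b=i$ and $w=\sqrt2\,j$. Then $P^s=(1+q^2)^2$, and
\[
qf'*f^{-*}=(1+q^2)^{-2}\,P^c*(1-q^2i),\qquad f^{-*}*qf'=(1+q^2)^{-2}\,(1-q^2i)*P^c .
\]
At $q=i$ the two $*$-products on the right take the nonzero values $(1+i+\sqrt2\,k)(1+i)$ and $2i+\sqrt2\,(i-1)j$. So both functions have order $(1-r)^{-2}$ at $q=ri$. Thus \eqref{eq:third} fails for this starlike function, even up to a constant factor. Nor is $f$ slice starlike. Otherwise $f^{-*}*qf'$ would have positive real part by \eqref{eq:quot}, and would be bounded by $(1+r)/(1-r)$ by the quaternionic Carath\'eodory theorem \cite{RW2}.
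\end{example}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Let $\alpha=0$ in case (i) and $\alpha=1/2$ in case (ii). Apply Lemma \ref{lem:geom} and Theorem \ref{th:major} to $f(sq)/s$, and let $s\to1$. Since $S^*(\alpha)$ is compact, \eqref{eq:major} holds for $f$ with some $\Phi=\sum b_mz^m\in S^*(\alpha)$. The bounds for $|f(q)|$ now follow from Theorem \ref{th:classical}.

The set $f(r\B)$ is open and contains $0$, and its boundary is $f(r\partial\B)$. So the lower bound gives the covering statements as $r\to1$. The upper bound gives the estimate for $a_2$, because $\max_{|q|=r}|f(q)|=r+|a_2|r^2+O(r^3)$. By Lemma \ref{lem:lie} and \eqref{eq:major},
\[
2|\cF(z)|^2=(M_+-M_-)^2+2M_+M_-\le|\Phi(z)|^2+|\Phi(\bar z)|^2 .
\]
Integration over $|z|=r$ yields $\sum|a_m|^2r^{2m}\le\sum|b_m|^2r^{2m}$, and Theorem \ref{th:classical} bounds the $b_m$.

Suppose that a bound for $|f|$ is attained on the sphere of $z_0\ne0$, where $\im z_0\ge0$. Then $\Phi=z(1-e^{\iota\theta}z)^{-2(1-\alpha)}$, and by \eqref{eq:major} we have $M_+(z_0)=|\Phi(z_0)|$, whichever bound is attained. If $z_0$ is real, then $\Phi$ has real coefficients and $M_+=|\Phi|$ everywhere. So in all cases $M_+=|\Phi|$ at some point of $\D^+$.

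By \eqref{eq:lie} there is an orthonormal pair $e,e'$ such that $(e+\iota e')\cdot\cF/\Phi$ equals $1$ at that point. This function has modulus at most $1$ on $\D^+$, so $(e+\iota e')\cdot\cF\equiv\Phi$. For real $x$ we have $|f(x)|=|\Phi(x)|$, and it follows that
\[
f(x)=\re\Phi(x)\,e+\im\Phi(x)\,e' .
\]
Since $f'(0)=1$, we get $e=1$ and $e'=I\in\Sp$. Thus $f$ has the stated form, with $u=e^{I\theta}$. Conversely, these functions are starlike or convex by Example \ref{ex:ellipsoid}, and they attain the bounds at $q=\pm r\bar u$.
\end{proof}

\begin{remark}\label{rem:hyp}
The proof uses the starlikeness or convexity of $f(s\B)$ only along a sequence $s\to1$. If $f$ is regular and injective near $\overline\B$, the single value $s=1$ suffices. Slice starlike functions satisfy \eqref{eq:cond} at every point, so Theorem \ref{th:major} also gives \eqref{eq:growth} for the class of \cite{XR}.
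\end{remark}

\section{Failure of the Area Theorem for Slice Regular Functions}\label{sec:area}

In the plane, a bounded set cannot contain an embedded strip of infinite area. In $\R^4$ there is room to coil one, together with a tube around it.

\begin{proof}[Proof of Theorem \ref{th:area}]
On the half-space $\re q>0$ consider the slice regular function
\[
g(q)=\cos\sqrt q+(\sin\sqrt q)\,i+\big(1+q^{-1/2}\big)\big((\cos\log q)\,j+(\sin\log q)\,k\big).
\]
For real $x>0$ we have $g(x)=e^{i\sqrt x}+(1+x^{-1/2})e^{i\log x}j$, and so $|g'(x)|\ge1/(2\sqrt x)$. Below, $c$ and $C$ denote positive absolute constants.

For $x\ge16$ the stem function of $g$ is bounded by $C$ on the disc $|z-x|\le\sqrt x$, because $|\im\sqrt z|\le1$ there. So the $m$-th Taylor coefficient of $g$ at $x$ has modulus at most $Cx^{-m/2}$. It follows that for $q,q'\in B(x,2)$,
\[
|g(q)-g(q')-(q-q')g'(x)|\le C|q-q'|/x .
\]
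Hence there is $x_0\ge16$ such that, for $x\ge x_0$, the function $g$ is injective on $B(x,2)$ and
\begin{equation}\label{eq:tube}
|g(x+yJ)-g(x)|\le C|y|/\sqrt x,\qquad|y|\le1 .
\end{equation}

We claim that
\begin{equation}\label{eq:sep}
|g(x')-g(x)|\ge c/\sqrt x\qquad\text{if }x\ge x_0\text{ and }x'\ge x+1 .
\end{equation}
If $\sqrt{x'}-\sqrt x\le\pi$, the components in $\C$ differ by at least $\frac2\pi(\sqrt{x+1}-\sqrt x)$. If $\sqrt{x'}-\sqrt x>\pi$ and $x'\le e^\pi x$, the components in $\C j$ differ by at least $\frac2\pi\log(x'/x)\ge\frac4\pi\log(1+\pi/\sqrt x)$. If $x'>e^\pi x$, the moduli of the components in $\C j$ differ by at least $(1-e^{-\pi/2})/\sqrt x$. This proves \eqref{eq:sep}.

By \eqref{eq:tube}, \eqref{eq:sep} and the injectivity on the balls $B(x,2)$, there is $\eta\in(0,1)$ such that $g$ is injective and bounded on
\[
U=\{q:\ \re q>x_0,\ |\im q|<\eta\}.
\]
Since $|\cos\zeta|^2+|\sin\zeta|^2\ge1$, the Dirichlet integral of the stem function of $g$ over the half-strip $U\cap\C$ is at least $\int_{U\cap\C}(4|z|)^{-1}dx\,dy=\infty$.

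Let $\psi$ be a conformal map of $\D$ onto this half-strip with real coefficients. Its extension maps $\B$ bijectively onto $U$, and $g\circ\psi$ is slice regular. Let $f$ be the normalization of $g\circ\psi$. It is bounded and injective, and by conformal invariance $\pi\sum m|a_m|^2=\int_\D|\cF'|^2=\infty$.

The stem function of $f^{-*}$ is the inverse $\mathcal G$ of $\cF$ in the algebra $\HH\otimes\C$. Since $\cF'=-\cF\mathcal G'\cF$ and $\cF$ is bounded, $\mathcal G$ has infinite Dirichlet integral over $1/2<|z|<1$. Hence $\sum m|c_m|^2=\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Univalence on a preserved slice and injectivity on the ball lead to different theories. The first gives all the estimates of Theorem \ref{th:RW}, but it guarantees injectivity only on $\Sigma$. The second gives neither \eqref{eq:third} nor the area theorem, yet the sharp growth and covering theorems hold for starlike and convex mappings. We do not know whether starlikeness or convexity of $f(\B)$ passes to the sets $f(r\B)$, as it does in $\C^n$. The main problem that we have not solved is the following.

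\medskip
\noindent\textbf{Open question.} Do \eqref{eq:growth} and the Bieberbach inequalities $|a_m|\le m$ hold for every normalized injective slice regular function on $\B\subset\HH$?

\begin{thebibliography}{99}

\bibitem{BFG} R. W. Barnard, C. H. FitzGerald and S. Gong, \emph{The growth and $1/4$-theorems for starlike mappings in $\C^n$}, Pacific J. Math. \textbf{150} (1991), 13--22.

\bibitem{CSS} F. Colombo, I. Sabadini and D. C. Struppa, \emph{Noncommutative Functional Calculus}, Birkh\"auser, Basel, 2011.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{GGS} S. G. Gal, J. O. Gonz\'alez-Cervantes and I. Sabadini, \emph{On some geometric properties of slice regular functions of a quaternion variable}, arXiv:1410.2623.

\bibitem{GSS} G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, Heidelberg, 2013.

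\bibitem{GP} R. Ghiloni and A. Perotti, \emph{On a class of orientation-preserving maps of $\R^4$}, arXiv:1902.11227.

\bibitem{GV1} A. Gori and F. Vlacci, \emph{Starlikeness for functions of a hypercomplex variable}, Proc. Amer. Math. Soc. \textbf{145} (2017), 791--804.

\bibitem{GV2} A. Gori and F. Vlacci, \emph{A note on the Bieberbach conjecture for some classes of slice regular functions}, Rend. Istit. Mat. Univ. Trieste \textbf{53} (2021), Art. No. 19.

\bibitem{GK} I. Graham and G. Kohr, \emph{Geometric Function Theory in One and Higher Dimensions}, Marcel Dekker, New York, 2003.

\bibitem{RW} G. Ren and X. Wang, \emph{The growth and distortion theorems for slice monogenic functions}, arXiv:1410.4369.

\bibitem{RW2} G. Ren and X. Wang, \emph{Carath\'eodory theorems for slice regular functions}, arXiv:1410.4300.

\bibitem{XR} Z. Xu and G. Ren, \emph{Slice starlike functions over quaternions}, arXiv:1611.10234.

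\end{thebibliography}

\end{document}
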